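\documentclass[british,a4paper,12pt]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=5em]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\area}{area}

\title[Barnette Graphs with Faces up to Size 8]{Barnette Graphs with Faces up to Size 8:\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schnieders stated, with a computer-aided argument, that every connected, cubic, bipartite plane graph with faces of size up to $8$ is Hamiltonian. In this generality the statement is false: we give a counterexample on $38$ vertices.

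It becomes true if the graph is $3$-connected, or if $8$ is lowered to $6$. We prove both by a short argument that needs no computer and, for $3$-connected graphs, no bound on the faces. It simplifies OpenAI's recent proof of Barnette's conjecture: the Hamiltonian cycle is obtained directly from one non-zero coefficient of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A cycle through all vertices of a graph is called \emph{Hamiltonian}, and so is a graph that has one. Recognising such graphs is hard even under strong restrictions.

\begin{theorem}[Akiyama, Nishizeki, Saito 1980 \cite{ANS}]
It is NP-complete to decide whether a $2$-connected, cubic, bipartite, planar graph is Hamiltonian.
\end{theorem}

In 1969, Barnette \cite{Bar} conjectured that the answer is always positive once the graph is $3$-connected.

\begin{definition}[Barnette Graph]
A \emph{Barnette graph} is a $3$-connected, cubic, bipartite, planar graph.
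\end{definition}

One line of work on the conjecture restricts the size of the faces.

\begin{theorem}[Goodey 1975 \cite{Goo}]
A Barnette graph whose faces all have size $4$ or $6$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Kardo\v{s} 2020 \cite{Kar}, Shao, Wu 2025 \cite{SW}]\label{thm:six}
A $2$-connected, cubic plane graph without faces of size greater than $6$ is Hamiltonian.
\end{theorem}

Here Kardo\v{s} settled the $3$-connected case, with the help of a computer. The next step was the following statement, for which Schnieders gave an argument involving more than $3\cdot10^{8}$ machine-checked cases.

\begin{claim}[Schnieders 2025, Theorems 1.12 and 5.2 in \cite{Sch}]\label{claim}
A connected, cubic, bipartite plane graph without faces of size greater than $8$ is Hamiltonian.
\end{claim}

Since then, Barnette's conjecture has been proved. Li \cite{Li} has given a combinatorial exposition of the proof.

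\begin{theorem}[OpenAI 2026 \cite{OAI}]\label{thm:OAI}
For every edge $e$ of a Barnette graph, some Hamiltonian cycle avoids $e$.
\end{theorem}

This does not cover the graphs in Claim~\ref{claim} that are only $2$-connected. We do not prove Claim~\ref{claim} at full strength, because it is false.

\begin{theorem}[See Theorems \ref{thm:38} and \ref{thm:42}]
There is a non-Hamiltonian, $2$-connected, cubic, bipartite plane graph on $38$ vertices with faces of size up to $8$. There is also one on $42$ vertices that satisfies this bound in every plane embedding.
\end{theorem}

The first graph is shown in Figure~\ref{fig:38}. We have not examined the program behind \cite{Sch} and do not locate the faulty step. The result on Barnette graphs in the title of \cite{Sch} is deduced there from Claim~\ref{claim}, so it too needs a different argument.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
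 bv/.style={circle,draw,fill=black,inner sep=1.4pt},
 wv/.style={circle,draw,fill=white,inner sep=1.4pt}]
\node[wv,label=left:$p$] (p) at (-5.5,0.8) {};
\node[bv,label=right:$q$] (q) at (5.5,0.8) {};
\foreach \h in {-2.3,0,2.3}{
 \begin{scope}[shift={(0,\h)}]
 \node[bv] (U) at (-2,0.8) {};      \node[wv] (V) at (2,0.8) {};
 \node[wv] (u) at (-2,-0.8) {};     \node[bv] (v) at (2,-0.8) {};
 \node[bv] (c) at (-1.2,0) {};      \node[wv] (d) at (1.2,0) {};
 \node[wv] (t1) at (-0.4,0.45) {};  \node[bv] (t2) at (0.4,0.45) {};
 \node[bv] (m1) at (-0.4,0) {};     \node[wv] (m2) at (0.4,0) {};
 \node[wv] (s1) at (-0.4,-0.45) {}; \node[bv] (s2) at (0.4,-0.45) {};
 \draw (p)--(U)--(V)--(q) (U)--(u)--(v)--(V) (u)--(c) (d)--(v)
  (c)--(t1)--(t2)--(d)--(s2)--(s1)--(c)
  (t1)--(m1)--(s1) (t2)--(m2)--(s2) (m1)--(m2);
 \end{scope}}
\node at (-2,3.45) {$u'$};  \node at (2,3.45) {$v'$};
\node at (-2.3,1.5) {$u$};  \node at (2.3,1.5) {$v$};
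\node at (-1.35,2.6) {$c$}; \node at (1.35,2.6) {$d$};
\end{tikzpicture}
\caption{A counterexample to Claim~\ref{claim}. All faces, including the outer one, have size $4$, $6$ or $8$. Deleting $p$ and $q$ leaves three components.}
\label{fig:38}
\end{figure}

Our main contribution is a short, self-contained proof of Theorem~\ref{thm:OAI}, completed in Theorem~\ref{thm:main}. It yields the following corrected form of Claim~\ref{claim}, whose second case is also contained in Theorem~\ref{thm:six}.

\begin{corollary}\label{cor:main}
Let $G$ be a connected, cubic, bipartite plane graph with faces of size up to $8$. If $G$ is $3$-connected, or if $G$ has no face of size $8$, then $G$ is Hamiltonian.
\end{corollary}

The proof builds on \cite{OAI}. From there we take the use of pairs of Tutte's states \cite{Tut}, the statements of Lemmas~\ref{lem:factor} and~\ref{lem:disc}, the reduction along $3$-edge-cuts, and the idea of grouping pairs by their cycles, as in the double-dimer model \cite{Ken}, with weights of positive circulation. Working in the graph itself instead of its dual, and applying Ore's theorem to a union of face boundaries, follows \cite{Li}.

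The simplification lies in the core of the argument. In \cite{OAI}, an involution cancels from an exponential sum all states that do not define a forest. The sum is shown to be non-zero through its lowest Taylor coefficient, and a surviving forest is converted into a Hamiltonian cycle by plane tree duality. Each of these three stages uses the identity of Lemma~\ref{lem:disc}. In \cite{Li}, the sum gives way to two involutions on $2$-factors decorated with crossings of rays, and the passage through spanning trees remains.

We need no involution, forest, tree duality or expansion in a parameter, and we use Lemma~\ref{lem:disc} once. In the manner of Alon and Tarsi \cite{AT,Alo}, we write down a polynomial in the colours of the faces. One of its coefficients is a sum of numbers in an open half-plane, so the polynomial is non-zero at some $2$-colouring (Lemma~\ref{lem:colouring}). By the pigeonhole principle, the boundary between the two colours is a Hamiltonian cycle (Lemma~\ref{lem:cycle}).

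\section{Preliminaries}

Graphs are finite and simple, and plane graphs are drawn with polygonal edges. The two classes of a bipartite graph are called \emph{black} and \emph{white}; in a cubic graph they are equally large. We use two standard facts: connectivity and edge-connectivity agree for cubic graphs (Theorem 4.1.11 in \cite{Wes}), and the faces of a $2$-connected plane graph are bounded by cycles.

\begin{definition}[Size of a Face]
The \emph{size} of a face is the length of its boundary.
\end{definition}

In \cite{Sch}, size is defined as the number of adjacent faces, and it is used in Euler's formula as the length of the boundary. The former never exceeds the latter, so our counterexamples are valid under both readings.

\begin{definition}[Cut]
For a non-empty proper subset $X$ of the vertices, the \emph{cut} $\partial X$ is the set of edges with exactly one end in $X$. It is \emph{trivial} if $X$ or its complement is a single vertex.
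\end{definition}

\begin{lemma}\label{lem:cut}
In a cubic, bipartite graph, no cut has exactly one edge. If $|\partial X|=2$, the two ends in $X$ have different colours. If $|\partial X|=3$, the three ends in $X$ have the same colour.
\end{lemma}

\begin{proof}
Every edge within $X$ has one end of each colour, and all degrees are $3$. Hence the numbers of edges of $\partial X$ with a black end in $X$ and with a white end in $X$ are congruent modulo $3$.
\end{proof}

A \emph{$2$-factor} is a spanning subgraph in which all degrees are $2$. The following criterion is a special case of the max-flow min-cut theorem.

\begin{theorem}[Ore 1957 \cite{Ore}]\label{thm:Ore}
A bipartite graph with classes $B$ and $F$ of equal cardinality has a $2$-factor if and only if
\[
\sum_{b\in B}\min\{2,d_S(b)\}\ge 2|S|\qquad\text{for all }S\subseteq F,
\]
where $d_S(b)$ is the number of neighbours of $b$ in $S$.
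\end{theorem}

\section{2-Factors of the Incidence Graph}\label{sec:factors}

In this section and the next, $G$ is a plane Barnette graph in which every cut with three edges is trivial, and $b_0$ is a black vertex on the outer face. The three faces at $b_0$ are the \emph{root faces}. Let $B$ be the set of black vertices other than $b_0$, let $F$ be the set of non-root faces, and put $n=|B|$. Then $G$ has $2n+2$ vertices and $3n+3$ edges, so Euler's formula gives $|F|=n$.

\begin{definition}[Incidence Graph]
The \emph{incidence graph} $I$ has the vertex set $B\cup F$, with $b\in B$ adjacent to $f\in F$ if $b$ lies on $f$. We draw $I$ without crossings by choosing a point in each $f\in F$ and joining it, by polygonal arcs within $f$, to the black vertices of $f$.
\end{definition}

\begin{lemma}\label{lem:factor}
The graph $I$ has a $2$-factor.
\end{lemma}

\begin{proof}
Let $\emptyset\ne S\subseteq F$, and let $G_S$ be the union of the boundaries of the faces in $S$. It does not contain $b_0$. Consider a component of $G_S$ with vertex set $X$, having $\beta$ black vertices, $\omega$ white vertices and $\varepsilon$ edges. The numbers $3\beta-\varepsilon$ and $3\omega-\varepsilon$ are non-negative, and their sum is at least $|\partial X|$. If $\partial X$ is non-trivial, this sum is at least $4$. Otherwise $X$ consists of all vertices but $b_0$, and $3\omega-\varepsilon\ge3$. In both cases
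\[
3(\beta+2\omega-\varepsilon)=(3\beta-\varepsilon)+2(3\omega-\varepsilon)>3,
\]
so $\beta+2\omega-\varepsilon\ge2$. Equivalently, $2(\varepsilon-\beta-\omega+1)\le\varepsilon-\beta$.

The graph $G_S$ has at least $|S|$ bounded faces, and a black vertex $b$ of $G_S$ has degree $1+\min\{2,d_S(b)\}$ in $G_S$. Applying Euler's formula and summing over the components, we get
\[
2|S|\le\sum 2(\varepsilon-\beta-\omega+1)\le\sum(\varepsilon-\beta)=\sum_{b\in B}\min\{2,d_S(b)\}.
\]
Now apply Theorem~\ref{thm:Ore}.
\end{proof}

A cycle $C$ of $I$ is a simple closed curve that meets $G$ only in black vertices. At each of them, it has one edge of $G$ on one side and two edges on the other. We call the vertex \emph{inward} if the two edges lie inside $C$.

\begin{lemma}\label{lem:disc}
Let $C$ be a cycle of a $2$-factor of $I$. If $C$ has $\ell$ black vertices, $k$ of which are inward, then $\ell=2k+3$.
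\end{lemma}

\begin{proof}
Suppose that $a$ black and $w$ white vertices lie strictly inside $C$. The vertex $b_0$ and the root faces lie outside. The other cycles of the $2$-factor are disjoint from $C$ and alternate between $B$ and $F$, so exactly $a$ faces of $G$ lie entirely inside $C$. Moreover, $C$ cuts $\ell$ faces in two.

Regard $C$ as a cycle on its $\ell$ black vertices and add the part of $G$ inside it. This is a connected plane graph with $a+w+\ell$ vertices, $3w+\ell$ edges and $a+\ell$ bounded faces. By Euler's formula, $2(w-a)=\ell-1$. Counting the edges of $G$ inside $C$ by their white ends and by their black ends gives $3w=3a+\ell+k$. Hence $3(\ell-1)=2(\ell+k)$.
\end{proof}

\section{Hamiltonian Cycles via Face Colourings}\label{sec:colourings}

\begin{definition}[State]
A \emph{state} is a bijection $r\colon B\to F$ such that every $b\in B$ lies on $r(b)$. We write $r(b),r^{+}(b),r^{-}(b)$ for the three faces at $b$ in anticlockwise order.
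\end{definition}

\begin{definition}[Good Colouring]
An assignment of colours $z_f\in\{0,1\}$ to the faces $f$ of $G$ is \emph{good} if there is a state $r$ with $z_{r^{+}(b)}\ne z_{r^{-}(b)}$ for all $b\in B$.
\end{definition}

\begin{lemma}\label{lem:colouring}
Every assignment of colours $0$ and $1$ to the root faces extends to a good colouring.
\end{lemma}

\begin{proof}
For an edge $bf$ of $I$, let $\theta(b,f)$ be the integral of $x\,dy$ along that edge, from $f$ to $b$. After shrinking the drawing, we may assume that $\sum|\theta(b,f)|<\pi$, the sum being over all edges of $I$. Treat the colours of the root faces as constants and the $z_f$ with $f\in F$ as variables, and put
\[
P(z)=\sum_{r\text{ state}}\ \prod_{b\in B}\ee^{\ii\theta(b,r(b))}\bigl(z_{r^{+}(b)}-z_{r^{-}(b)}\bigr).
\]
Any $z\in\{0,1\}^F$ with $P(z)\neq0$ gives a good colouring, since one of the products must be non-zero. Let $\gamma$ be the coefficient of $\prod_{f\in F}z_f$ in $P$. Every other monomial of $P$ omits a variable, because $\deg P\le n$. Therefore
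\[
\gamma=\sum_{z\in\{0,1\}^F}(-1)^{n-\sum_f z_f}P(z),
\]
and it suffices to show that $\gamma\ne0$.

A term contributing to $\gamma$ consists of a state $r$ and a choice of $s(b)\in\{r^{+}(b),r^{-}(b)\}$ for every $b\in B$, such that $s$ is again a state. Drawing the arrows $r(b)\to b\to s(b)$ identifies these terms with the $2$-factors of $I$ in which every cycle has been given a direction. The vertex $b$ contributes the factor $\pm\ee^{\ii\theta(b,r(b))}$. The sign is positive exactly if $s(b)=r^{+}(b)$, that is, if two edges of $G$ at $b$ lie to the left of the directed cycle.

Fix a $2$-factor $\Phi$ and one of its cycles $C$, with $\ell$ and $k$ as in Lemma~\ref{lem:disc}. Let $\alpha$ and $\alpha'$ be the values of $\sum_{b\in C}\theta(b,r(b))$ for the anticlockwise and the clockwise direction of $C$, respectively. Reversing the direction exchanges $r$ and $s$ on $C$. Thus $\alpha+\alpha'$ is the sum of $\theta$ over the edges of $C$, and Green's formula gives
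\[
\alpha-\alpha'=\oint_C x\,dy=\area(C)\in(0,\pi),
\]
where $\area(C)$ is the area enclosed by $C$. In the clockwise direction, the negative signs occur at the $k$ inward vertices. In the anticlockwise direction, they occur at the other $\ell-k=k+3$ black vertices. Together, the two directions contribute
\[
(-1)^k\bigl(\ee^{\ii\alpha'}-\ee^{\ii\alpha}\bigr)
=\ii^{2k+3}\,\ee^{\ii(\alpha+\alpha')/2}\cdot2\sin\frac{\area(C)}{2},
\]
and $\ii^{2k+3}=\ii^{\ell}$. The cycles of $\Phi$ are directed independently, and their values of $\ell$ add up to $n$. Writing $\theta(\Phi)$ for the sum of $\theta$ over the edges of $\Phi$, we obtain
\[
\ii^{-n}\gamma=\sum_{\Phi}\ee^{\ii\theta(\Phi)/2}\prod_{C\text{ cycle of }\Phi}2\sin\frac{\area(C)}{2}.
\]
All the sines are positive and $|\theta(\Phi)/2|<\pi/2$, so every summand has positive real part. By Lemma~\ref{lem:factor}, there is at least one summand. Hence $\gamma\ne0$.
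\end{proof}

\begin{lemma}\label{lem:cycle}
If a good colouring uses both colours on the root faces, then the edges between faces of different colours form a Hamiltonian cycle of $G$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of these edges, and let $r$ be a state showing that the colouring is good. Every vertex meets $0$ or $2$ edges of $\Gamma$, and every black vertex, including $b_0$, meets $2$. There are as many white vertices as black ones, so $\Gamma$ is a $2$-factor.

Suppose that some cycle of $\Gamma$ misses $b_0$, and let $D$ be an innermost such cycle. As $b_0$ is on the outer face, it lies outside $D$. No vertex lies strictly inside $D$, since its cycle in $\Gamma$ would do so too. Thus the interior of $D$ is divided by some number $m$ of chords into $m+1$ faces, none of which is a root face.

Let $f$ be one of these faces and let $b=r^{-1}(f)$, a vertex of $D$. The edge at $b$ that does not lie on $f$ separates $r^{+}(b)$ from $r^{-}(b)$, so it belongs to $\Gamma$ and hence to $D$. One of the two edges of $f$ at $b$ is therefore not in $D$, and is one of the $m$ chords. So these chords have at least $m+1$ distinct black ends, which is impossible.
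\end{proof}

\section{The Main Theorem}

It remains to remove the assumption on cuts made in Section~\ref{sec:factors}.

\begin{theorem}\label{thm:main}
Let $G$ be a Barnette graph and $e$ an edge of $G$. Then $G$ has a Hamiltonian cycle that avoids $e$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. Suppose first that every cut with three edges is trivial. Let $b_0$ be the black end of $e$, and draw $G$ with $b_0$ on the outer face. Give the two faces along $e$ the colour $0$ and the third root face the colour $1$. Lemmas~\ref{lem:colouring} and~\ref{lem:cycle} yield a Hamiltonian cycle avoiding $e$.

Now let $\partial X$ be a non-trivial cut with three edges and let $Y$ be the complement of $X$, named so that $e$ has an end in $X$. Since $G$ is $3$-edge-connected, $X$ and $Y$ induce connected subgraphs. Contract $Y$, respectively $X$, to a single vertex. The results $G/Y$ and $G/X$ are cubic, planar and $3$-edge-connected, and they are bipartite by Lemma~\ref{lem:cut}. They have no parallel edges, because the ends of two such edges would be joined to the remaining vertices by at most two edges. So both are smaller Barnette graphs.

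Choose a Hamiltonian cycle of $G/Y$ avoiding $e$. It omits exactly one edge $e'$ of $\partial X$. Choose a Hamiltonian cycle of $G/X$ avoiding $e'$. The two cycles use the same two edges of $\partial X$, so their edges together form a Hamiltonian cycle of $G$ avoiding $e$.
\end{proof}

Faces of a bipartite plane graph have even size, so Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and the next lemma.

\begin{lemma}
A connected, cubic, bipartite plane graph that is not $3$-connected has a face of size at least $8$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cut}, the graph is $2$-connected and has a cut with two edges. Choose $X$ minimal with $|\partial X|=2$, say $\partial X=\{uu',vv'\}$ with $u,v\in X$. Then $u$ and $v$ have different colours, and so do $u'$ and $v'$. The vertices $u$ and $v$ are not adjacent, as otherwise $X\setminus\{u,v\}$ would contradict minimality.

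The boundary of each of the two faces along $uu'$ consists of $\partial X$, a $u$--$v$ path within $X$ and a $u'$--$v'$ path outside $X$. All these paths have odd length, and those within $X$ have length at least $3$. The two paths outside $X$ begin with different edges at $u'$, so one of them also has length at least $3$. Its face has size at least $2+3+3$.
\end{proof}

\section{Non-Hamiltonian Graphs with Faces up to Size 8}

Let $K$ be the cube graph with one edge $cd$ deleted. It has a drawing with four bounded faces of size $4$, whose outer boundary consists of two $c$--$d$ paths of length $3$. Joining two vertices by three copies of $K$ gives the classical non-Hamiltonian graph on $26$ vertices \cite{ASEH}, which has faces of size $10$. We shorten these faces by enclosing each copy in a $4$-cycle.

\begin{theorem}\label{thm:38}
The graph in Figure~\ref{fig:38} is a counterexample to Claim~\ref{claim}.
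\end{theorem}

\begin{proof}
Draw $K$ inside a $4$-cycle $u'uvv'$ and add the edges $uc$ and $vd$. This creates two further bounded faces, of sizes $1+3+1+1=6$ and $1+3+1+3=8$. The resulting piece has $12$ vertices, all of degree $3$ except $u'$ and $v'$. Its outer boundary consists of the \emph{short side} $u'v'$ and the \emph{long side} $u'uvv'$. It is bipartite, with $u'$ and $v'$ in different classes.

Take three such pieces and two new vertices $p$ and $q$. Join $p$ to the three copies of $u'$ and $q$ to the three copies of $v'$, placing the pieces so that, in cyclic order, the long side of each is opposite the short side of the next. The three faces at $p$ have size $1+3+1+1+1+1=8$. We obtain a connected, cubic, bipartite plane graph on $38$ vertices, with twelve faces of size $4$, three of size $6$ and six of size $8$. By Lemma~\ref{lem:cut}, it is $2$-connected.

Deleting $p$ and $q$ leaves three components, whereas deleting two vertices from a Hamiltonian graph leaves at most two.
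\end{proof}

This graph has other embeddings with larger faces. However, Claim~\ref{claim} cannot be saved by imposing the bound on all embeddings.

\begin{theorem}\label{thm:42}
There is a non-Hamiltonian, connected, cubic, bipartite, planar graph on $42$ vertices that has faces of size up to $8$ in every plane embedding.
\end{theorem}

\begin{proof}
Start from the prism with top hexagon $t_1\dots t_6$ and bottom hexagon $s_1\dots s_6$. Subdivide each edge $t_js_j$ by a vertex $m_j$, and add the \emph{middle edges} $m_1m_2$, $m_3m_4$ and $m_5m_6$. Subdividing two edges of a cubic graph and joining the new vertices preserves $3$-connectedness, so the result $R$ is a Barnette graph. It has five faces of size $6$ and six of size $4$. Each middle edge lies between two faces of size $4$, and each such face contains one middle edge. Replace every middle edge $mm'$ by a copy of $K$ and the edges $mc$ and $dm'$. This gives a connected, cubic, bipartite, planar graph $G$ on $18+24=42$ vertices.

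By Whitney's theorem, $R$ and the cube have unique embeddings in the sphere. Hence, in any embedding of $G$, each copy of $K$ has four faces of size $4$ of its own and lengthens the two faces of $R$ along its middle edge from $4$ to $8$. All other faces have size $6$.

A Hamiltonian cycle of $G$ passes once through each copy of $K$. It therefore gives a Hamiltonian cycle $\Gamma$ of $R$ containing all three middle edges. Let $M$ be the perfect matching of $R$ formed by the edges not in $\Gamma$. Group the vertices into three \emph{ladders}, with indices in $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$, and call the six edges between ladders \emph{links}. Up to symmetry, a ladder behaves in one of two ways.
\begin{enumerate}
\item We have $m_1t_1,m_2t_2\in M$. Then $s_1s_2\in M$, since otherwise $\Gamma$ contains the $4$-cycle $m_1m_2s_2s_1$. So no link at this ladder is in $M$, and $\Gamma$ does not pass from top to bottom within it.
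\item We have $m_1t_1,m_2s_2\in M$. Then $t_2$ and $s_1$ are matched along their links. So $M$ joins this ladder to both other ladders, and exactly one of these two links is in the top hexagon.
\end{enumerate}
Since $\Gamma$ is connected, some ladder is of the second kind, and then all three are. The links of $M$ in the top hexagon now divide the three ladders into pairs, which is impossible.
\end{proof}

\section{Prospect}

For connected, cubic, bipartite plane graphs, the largest bound on the face sizes that forces Hamiltonicity is $6$. For Barnette graphs, no bound is needed. We leave open whether Hamiltonicity can be decided in polynomial time for $2$-connected, cubic, bipartite plane graphs with faces of size up to $8$.

Like the proof in \cite{OAI}, ours does not provide an efficient construction. A $2$-factor of $I$ can be found by a flow computation, but Lemma~\ref{lem:colouring} shows only that one of $2^n$ colourings is good. A direct way to pass from the $2$-factor to such a colouring would make the whole argument constructive.

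\end{document}
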